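\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\calN}{\mathcal N}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\avg}{avg}

\title{The two F\'ary--R\'edei conjectures near the simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A40, 52A38, 52A39}

\begin{document}

\begin{abstract}
We prove both conjectures of F\'ary and R\'edei, on the smallest centrally symmetric body containing a convex body and on the largest one contained in it, for all convex bodies in $\RR^n$ within Banach--Mazur distance $1+n^{-A}$ of a simplex, where $A$ is an absolute constant. In this range simplices are the only extremizers, and the gain is linear in the volume distance from a simplex. The first conjecture is obtained in the unbalanced form proposed by Artstein-Avidan, Einhorn, Florentin, and Ostrover, which is a strengthening of Godbersen's inequality. For general convex bodies both conjectures remain open.
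\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Kotrbat\'y and Mouamine \cite{KM} recently proved Godbersen's conjecture from 1938: every convex body $K\subset\RR^n$ satisfies
\begin{equation}\label{eq:God}
V(K[k],-K[n-k])\leq\binom nk\vol_n(K),\qquad 0\leq k\leq n.
\end{equation}
For $0<k<n$, only simplices attain equality. This was shown for polytopes in \cite{KM} and in general by Friedland, Putterman, and Szusterman \cite{FPS} and by Fry\v s, Kotrbat\'y, Mouamine, and Wang \cite{FKMW}.

Two more direct ways of measuring asymmetry by volume were studied in 1950 by F\'ary and R\'edei \cite{FR}, see also \cite[\S6]{Gru}. Write $K\vee L:=\conv(K\cup L)$. The smallest convex body with center $x$ that contains $K$ is $K\vee(2x-K)$, and the largest one contained in $K$ is $K\cap(2x-K)$. F\'ary and R\'edei computed the optimal volumes for a simplex, and it is conjectured that no convex body does worse:
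\begin{align}
\min_x\vol_n\big(K\vee(2x-K)\big)&\leq\binom n{\lfloor n/2\rfloor}\vol_n(K),\label{eq:outer}\\
\max_x\vol_n\big(K\cap(2x-K)\big)&\geq\sigma_n\vol_n(K).\label{eq:inner}
\end{align}
Here $\sigma_n:=\vol_n(S\cap -S)/\vol_n(S)$ for a simplex $S$ with centroid at the origin, and $\sigma_n^{1/n}\to2/e$. Both inequalities are classical for $n=2$, see \cite{Gru}, and open for every $n\geq3$. Rogers and Shephard \cite{RS} proved \eqref{eq:outer} with the constant $2^n$. Stein \cite{Stein} proved \eqref{eq:inner} with the constant $2^{-n}$. The latter was improved in \cite{HSTV}, and then by an exponential factor through \cite{CHMT} and \cite{KL}.

Artstein-Avidan, Einhorn, Florentin, and Ostrover \cite{AEFO} proposed a common strengthening of \eqref{eq:God} and \eqref{eq:outer}. They conjectured that for each $K$ and each $\lambda\in[0,1]$ there is $x\in K$ with
\begin{equation}\label{eq:AEFO}
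\vol_n\big((1-\lambda)(K-x)\vee\lambda(x-K)\big)\leq b_n(\lambda)\vol_n(K),
\end{equation}
where
$$
b_n(\lambda):=\max_{0\leq k\leq n}\binom nk\lambda^k(1-\lambda)^{n-k}.
$$
They showed that equality holds for a simplex and its centroid, and proved the conjecture for $n=2$. The case $\lambda=\frac12$ is \eqref{eq:outer}. By monotonicity of the mixed volume, \eqref{eq:AEFO} implies \eqref{eq:God}; no implication in the other direction is known. Since $-K\subset nK$ when the centroid of $K$ is the origin, \eqref{eq:AEFO} is trivial for $\min\{\lambda,1-\lambda\}\leq\frac1{n+1}$. Higher-order versions of the conjecture were formulated by Fry\v s and Kotrbat\'y \cite{FK}.

\subsection{Our results}

We do not settle these conjectures in full. We prove all three of them, in every dimension, in a neighborhood of the simplex whose radius is polynomial in $1/n$. To our knowledge, it was not known before for any $n\geq3$ that the simplex is even a local extremizer in \eqref{eq:outer} or \eqref{eq:inner}.

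We say that $K$ is \emph{$\tau$-close to a simplex} if $T\subset K\subset(1+\tau)T+x$ for some simplex $T$ and some $x\in\RR^n$. We also set
$$
\delta(K):=1-\frac{\vol_n(K)}{\min\{\vol_n(S): S\supset K\text{ is a simplex}\}},
$$
which vanishes precisely for simplices. Our first main result is

\begin{theorem}\label{thm:A}
There is an absolute constant $A$ with the following property. Let $n\geq3$, and let $K\subset\RR^n$ be a convex body with centroid at the origin that is $n^{-A}$-close to a simplex. Then for every $\lambda\in[0,1]$ one has
\begin{equation}\label{eq:A}
\vol_n\big((1-\lambda)K\vee-\lambda K\big)\leq b_n(\lambda)\vol_n(K).
\end{equation}
If $\frac1{n+1}<\lambda<\frac n{n+1}$, equality holds if and only if $K$ is a simplex. If $\frac2{n+1}\leq\lambda\leq\frac{n-1}{n+1}$, the right-hand side may be multiplied by $1-\frac{\delta(K)}{3n}$. In particular,
$$
\vol_n(K\vee-K)\leq\Big(1-\frac{\delta(K)}{3n}\Big)\binom n{\lfloor n/2\rfloor}\vol_n(K).
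$$
\end{theorem}

As a consequence, \eqref{eq:AEFO} holds for all convex bodies somewhat beyond the trivial range of $\lambda$.

\begin{corollary}\label{cor}
Let $n\geq3$ and $\min\{\lambda,1-\lambda\}\leq\frac1{n+1}+n^{-A-5}$. Then each convex body $K\subset\RR^n$ satisfies \eqref{eq:AEFO} for some $x\in K$.
\end{corollary}

Our second main result concerns inscribed symmetric bodies.

\begin{theorem}\label{thm:B}
There is an absolute constant $A$ with the following property. Let $n\geq3$, let $K\subset\RR^n$ be a convex body that is $n^{-A}$-close to a simplex, and let $x$ be the centroid of a simplex of minimal volume containing $K$. Then
$$
\vol_n\big(K\cap(2x-K)\big)\geq\Big(1+\frac{\delta(K)}{5n}\Big)\sigma_n\vol_n(K).
$$
\end{theorem}

The general plan is to normalize $K$ by a nearby extremal polytope and to compare first-order terms. It goes back to the work of Nazarov, Petrov, Ryabogin, and Zvavitch \cite{NPRZ} and of Kim and Reisner \cite{KR} on Mahler's conjecture. Here, however, one cannot expand in the distance $\tau$ from the simplex. If we cut off a vertex at depth $\tau$, the volume changes only by about $\tau^n$, so all errors have to be small relative to quantities that may be far below $\tau^2$.

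In Section \ref{s:close} we describe $K$ by one convex function on each facet of the minimal circumscribed simplex $S$. The volume lost in passing from $S$ to $K$ is governed by the means of these functions over the facets. In Section \ref{s:outer} we show that the volume lost by the convex hull in \eqref{eq:A} is governed by their means over faces of lower dimension, and these are larger by convexity. Theorem \ref{thm:B} is proven in Section \ref{s:inner} by means of a correlation inequality.

\section{Preliminaries}

Our general reference is \cite{Sch}. Convex bodies are assumed to have non-empty interior. Throughout the paper $n\geq3$, $N:=n+1$, and $[N]:=\{1,\dots,N\}$.

We write $a\lesssim b$ if $a\leq n^cb$ for an absolute constant $c$, and $O(b)$ denotes a number or a vector whose size is $\lesssim b$. Thus \emph{both symbols hide powers of $n$}. The hidden exponents never depend on $A$, which is chosen last.

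\subsection{Simplices and convex hulls}

We will use two known facts about simplices. For the second one, recall that the Minkowski measure of symmetry $s(K)$ is the least $s$ such that $x-K\subset s(K-x)$ for some $x\in K$.

\begin{lemma}[{Klee \cite{Klee}}]\label{lem:Klee}
If $S$ is a simplex of minimal volume containing a convex body $K$, then $K$ contains the centroids of all facets of $S$.
\end{lemma}

\begin{lemma}[{Schneider \cite{Sch09}}]\label{lem:Sch}
If $0<\tau\leq\frac1{2n}$ and $s(K)>n-\tau$, then $K$ is $4n\tau$-close to a simplex.
\end{lemma}

The next lemma reduces \eqref{eq:A} to finitely many values of $\lambda$.

\begin{lemma}\label{lem:logconvex}
If $K$ contains the origin in its interior, then $t\mapsto\log\vol_n(K\vee-e^tK)$ is convex.
\end{lemma}

\begin{proof}
By approximation, we may assume that $K$ is a polytope. Fix $t_0$ and triangulate the boundary of $K\vee-e^{t_0}K$ without new vertices. Each vertex is of the form $v$ or $-e^{t_0}v$ with $v\in K$. Replacing $t_0$ by $t$ does not change the cones spanned by the simplices of the triangulation. Joining the new simplices to the origin, we therefore obtain non-overlapping subsets of $K\vee-e^tK$. Hence
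$$
\vol_n(K\vee-e^tK)\geq\sum_{j=0}^nc_je^{jt}
$$
for some $c_j\geq0$, with equality at $t=t_0$. The volume is thus a supremum of log-convex functions of $t$.
\end{proof}

\subsection{Exponential random variables}

For $I\subset[N]$, let $\one_I\in\RR^N$ be the indicator vector of $I$. Let $\one:=\one_{[N]}$ and $\ell(x):=x\cdot\one$. We denote by $X=(X_1,\dots,X_N)$ a vector of independent standard exponential variables, and by $X_I$ the vector obtained from $X$ by setting the coordinates outside $I$ to zero. The following facts are standard.

\begin{enumerate}
\item[(E1)] The vector $X_I/\ell(X_I)$ is uniform on $\conv\{e_j:j\in I\}$ and independent of $\ell(X_I)$, which has a Gamma distribution. In particular, $\EE[\ell(X_I)^r\varphi(X_I)]\lesssim\EE\varphi(X_I)$ for $r=1,2$ and any $1$-homogeneous $\varphi\geq0$.
\item[(E2)] The minimum $m$ of $X_j$, $j\in I$, is exponential with rate $|I|$. It is independent of $X_I-m\one_I$, and the latter has the law of $X_{I\setminus\{i\}}$ with $i$ uniform in $I$.
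\item[(E3)] For locally Lipschitz $\varphi$ with gradient of polynomial growth,
$$
\EE\,\partial_j\varphi(X)=\EE\varphi(X)-\EE\varphi(X_{[N]\setminus\{j\}}).
$$
\end{enumerate}
Recall also that if a sublinear function $\varphi$ is differentiable at $x$, then
\begin{equation}\label{eq:Euler}
x\cdot\nabla\varphi(x)=\varphi(x)\qquad\text{and}\qquad y\cdot\nabla\varphi(x)\leq\varphi(y)\quad\text{for all }y.
\end{equation}

\section{Convex bodies close to a simplex}\label{s:close}

In the rest of the paper, except in the proof of Corollary \ref{cor}, $K$ is $\tau$-close to a simplex with $\tau:=n^{-A}$. We put
$$
\varepsilon:=4n^2\tau,\qquad\eta:=\varepsilon^{1/2},\qquad\theta:=\varepsilon^{1/4},\qquad\delta:=\delta(K).
$$
By taking $A$ large, we may assume that $\theta$ is smaller than any fixed negative power of $n$.

All our statements are affinely invariant. We may thus assume that the given simplex of minimal volume containing $K$ is $S=\{x\in\RR^N_+:\ell(x)=1\}$. Let $C:=\RR_+K$ be the cone over $K$, and let
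$$
\calN:=\{\nu\in\RR^N:\ \nu\cdot x\geq0\text{ for all }x\in C,\ \ell(\nu)=1\}.
$$
By Lemma \ref{lem:Klee}, $\one-e_i\in C$ for all $i$, so $\one$ is an interior point of $C$. Hence $\calN$ is a compact base of the dual cone. It contains $e_1,\dots,e_N$.

\begin{lemma}\label{lem:nu}
For all $\nu\in\calN$ and $j\in[N]$ one has $-\varepsilon\leq\nu_j\leq1$.
\end{lemma}

\begin{proof}
The upper bound follows from $\one-e_j\in C$. Together with $\ell(\nu)=1$, it gives $|\nu_j|\leq n$.

The body $K$ contains a simplex $T$ with $\vol_n(T)\geq(1+\tau)^{-n}\vol_n(S)\geq(1-n\tau)\vol_n(S)$. The vertices of $T$ are the columns of a stochastic matrix whose determinant has absolute value at least $1-n\tau$. By Hadamard's inequality, each column has Euclidean norm at least $1-n\tau$. So it has an entry that is at least $1-2n\tau$, and it lies within $\ell_1$-distance $4n\tau$ of some $e_j$. Two columns cannot be this close to the same $e_j$, since the determinant would then be at most $8n\tau$ in absolute value. Thus each $e_j$ is within $\ell_1$-distance $4n\tau$ of a point $v\in K$, and $\nu_j\geq\nu\cdot v-4n^2\tau\geq-\varepsilon$.
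\end{proof}

We define sublinear functions on $\RR^N$ by
$$
d(x):=\max_{\nu\in\calN}(-\nu\cdot x),\qquad
\psi_i(x):=\max\Big\{-\sum_{j\neq i}\nu_jx_j:\ \nu\in\calN,\ \nu_j\leq\eta\text{ for all }j\neq i\Big\}.
$$
Thus $d(x)$ is the least $t$ with $x+t\one\in C$. The function $\psi_i$ does not depend on $x_i$, and it records only those supporting hyperplanes of $C$ that are nearly parallel to $\{x_i=0\}$. Lemma \ref{lem:nu} shows that $d(x)-d(y)=O(|x-y|)$, that
\begin{equation}\label{eq:d}
0\leq d\leq\varepsilon\ell\ \text{ on }\partial\RR^N_+,\qquad d(\one-e_i)=0,
\end{equation}
and that
\begin{equation}\label{eq:psi}
\psi_i\geq0,\qquad\psi_i(\one)=0,\qquad\psi_i(x)-\psi_i(y)=O(\eta|x-y|),\qquad x_i\geq\psi_i(x)\text{ for }x\in C.
\end{equation}
Moreover, for non-zero $x\in\RR_+^N$ with $x_i=0$ we have
\begin{equation}\label{eq:psid}
\psi_i(x)\leq d(x),\quad\text{with equality if }x_j\geq\eta\,\ell(x)\text{ for all }j\neq i.
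\end{equation}
Indeed, a maximizer $\nu$ in the definition of $d(x)$ satisfies $\nu\cdot x\leq0$, and hence $\nu_jx_j\leq\varepsilon\ell(x)$ for each $j$. Under the stated condition this forces $\nu_j\leq\varepsilon/\eta=\eta$ for $j\neq i$.

For $1\leq k\leq n$ consider the following averages over faces:
$$
D_k:=\avg_{|I|=k}\EE\,d(X_I),\qquad a_k:=\sum_{i=1}^N\ \avg_{|I|=k,\ i\notin I}\EE\,\psi_i(X_I).
$$
We abbreviate $D:=D_{n-1}$. By \eqref{eq:d} and \eqref{eq:psid}, $0\leq a_k\lesssim D_k\lesssim\varepsilon$.

\begin{lemma}\label{lem:mono}
The sequences $D_k/k$ and $a_k/k$ are non-increasing. Moreover, for $1\leq k\leq n-1$ one has
$$
a_k-\frac kna_n\geq\frac{a_k}n.
$$
\end{lemma}

\begin{proof}
The first claim follows from sublinearity and from $(|I|-1)X_I=\sum_{j\in I}X_{I\setminus\{j\}}$. By (E3), \eqref{eq:Euler}, and \eqref{eq:psi},
$$
n(a_n-a_{n-1})=\sum_i\EE\big[\one\cdot\nabla\psi_i(X)\big]\leq\sum_i\psi_i(\one)=0.
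$$
Hence $a_k\geq\frac k{n-1}a_{n-1}\geq\frac k{n-1}a_n$, which is the second claim.
\end{proof}

By (E1), $\delta=\PP(X\notin C)$. Also, the vector $p:=\EE[X\mid X\in C]$ satisfies $\ell(p)=N$, and $p/N$ is the centroid of $K$. Define $\kappa\in\RR^N$ by
\begin{equation}\label{eq:kappa}
\kappa_j:=\EE\,\psi_j(X)-\sum_{i\neq j}\EE\big[X_j\,\partial_j\psi_i(X)\big].
\end{equation}
It follows from \eqref{eq:Euler} that $\ell(\kappa)=0$.

\begin{proposition}\label{pro:vol}
One has $\kappa=O(a_n)$, $\delta=a_n+O(\eta D)$, and $p=\one+\kappa+O(\eta D)$.
\end{proposition}

\begin{proof}
By (E3), $\EE[X_j\psi_i(X)]=\EE\psi_i(X)+\EE[X_j\partial_j\psi_i(X)]$ for $i\neq j$. Hence
\begin{equation}\label{eq:kappa2}
\sum_{i\neq j}\EE[X_j\psi_i(X)]=a_n-\kappa_j,
\end{equation}
and (E1) gives $\kappa=O(a_n)$.

Using (E2) twice, write
$$
X=m\one+Y,\qquad Y=s(\one-e_i)+Y'.
$$
Here $i$ is the index of the smallest coordinate of $X$, the variables $m$ and $s$ are exponential with rates $N$ and $n$, and $Y'$ has the law of $X_I$ with $I$ uniform among the sets of size $n-1$. The event $X\notin C$ is the event $m<d(Y)$. By \eqref{eq:d}, $d(Y)\leq d(Y')$.

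If $\psi_i(Y)\neq d(Y)$, then $s<\eta\,\ell(Y)$ by \eqref{eq:psid}. As $\ell(Y)=ns+\ell(Y')$, this implies $s<2\eta\,\ell(Y')$ and $\ell(Y)\leq2\ell(Y')$. Since $s$ is independent of $Y'$, we get
$$
\EE\big[(1+\ell(Y))(d(Y)-\psi_i(Y))\big]\lesssim\eta\,\EE\big[(1+\ell(Y'))\,\ell(Y')\,d(Y')\big]\lesssim\eta D.
$$
Let $h$ be the constant function $1$ or a coordinate function. Then
$$
\int_0^{d(Y)}h(m\one+Y)\,Ne^{-Nm}\,dm=Nh(Y)d(Y)+O\big((1+\ell(Y))d(Y)^2\big),
$$
and the error term has expectation $O(\varepsilon D)$ by \eqref{eq:d}, (E1), and Lemma \ref{lem:mono}. Altogether,
$$
\EE[h(X);X\notin C]=\sum_{i=1}^N\EE\big[h(X_{[N]\setminus\{i\}})\psi_i(X)\big]+O(\eta D).
$$
For $h=1$ this is the formula for $\delta$. For $h(x)=x_j$ it gives, by \eqref{eq:kappa2},
$$
(1-\delta)p_j=1-a_n+\kappa_j+O(\eta D).
$$
Since $a_n^2\lesssim\varepsilon D$, the formula for $p$ follows.
\end{proof}

\section{The symmetric hull}\label{s:outer}

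We first treat the values of $\lambda$ at which $b_n$ is not differentiable. Fix an integer $k$ with $2\leq k\leq n-1$, and put
$$
k':=N-k,\qquad\beta:=\frac kN,\qquad\alpha:=\frac{k'}N,\qquad\rho:=\alpha k=\beta k'.
$$
Note that also $2\leq k'\leq n-1$. Let $K_0:=K-p/N$, and consider the convex body $L:=\beta K_0\vee-\alpha K_0$ in the hyperplane $H:=\ker\ell$. We will prove

\begin{proposition}\label{pro:main}
One has $\vol_n(L)\leq\big(1-\frac\delta{3n}\big)\,b_n(\beta)\vol_n(K)$.
\end{proposition}

\subsection{An integral formula}

For $z\in\RR^N$ define
$$
G(z):=\min\{\alpha\ell(x)+\beta\ell(y):\ x,y\in C,\ x-y\in z+\RR p\}.
$$
The projection $\pi$ onto $H$ along $p$ maps $K$ to $K_0$. Hence $G|_H$ equals $\alpha\beta$ times the gauge function of $L$, and
$$
n!\vol_n(L)=(\alpha\beta)^n\int_He^{-G}.
$$
Let $P$ be the diagonal matrix with $P\one=p$. As $p-\one\in H$, the map $\pi P|_H$ has determinant $\det P$, which is at most $1$ by the inequality of arithmetic and geometric means. Therefore $\int_He^{-G}\leq\int_He^{-G(Pu)}du$.

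For the simplex $S$ in place of $K$, the function $G$ becomes
$$
\Gamma(u):=\min_{t\in\RR}\Big[\alpha\ell\big((u+t\one)^+\big)+\beta\ell\big((u+t\one)^-\big)\Big],
$$
and the corresponding body has volume $b_n(\beta)\vol_n(S)$ by \cite{AEFO}. Let $u$ be a random point of $H$ with density proportional to $e^{-\Gamma}$. We have shown that
\begin{equation}\label{eq:W}
\vol_n(L)\leq b_n(\beta)\vol_n(S)\,\EE\,e^{-W},\qquad\text{where }W:=G(Pu)-\Gamma(u).
\end{equation}

Let us describe the law of $u$. Let $I$ be the set of indices of the $k$ largest coordinates of $u$, let $J:=[N]\setminus I$, and set
$$
\omega:=\min_Iu-\max_Ju,\qquad f:=(u-\max_Ju\cdot\one)^+,\qquad g:=(u-\min_Iu\cdot\one)^-.
$$
Because $\alpha k=\beta k'$, the minimum defining $\Gamma(u)$ is attained exactly at those points $v\in u+\RR\one$ that are non-negative on $I$ and non-positive on $J$. We call these points \emph{optimal}. They are given by
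\begin{equation}\label{eq:v}
v^+=f-(\omega-t)\one_I,\qquad v^-=g-t\one_J,\qquad0\leq t\leq\omega,
\end{equation}
and satisfy $v=O(\Gamma)$, where $\Gamma=\Gamma(u)$. In particular,
$$
\Gamma=\alpha\sum_Iu_j-\beta\sum_Ju_j=\alpha\ell(f-\omega\one_I)+\beta\ell(g-\omega\one_J)+\rho\,\omega.
$$
Comparing with (E2), we see that $I$ is uniform among the sets of size $k$ and that, given $I$,
\begin{equation}\label{eq:laws}
f\text{ has the law of }X_I/\alpha,\qquad g\text{ has the law of }X_J/\beta,\qquad\EE\,\omega=1/\rho.
\end{equation}
Also, $\Gamma$ has the Gamma distribution with parameter $n$ and is independent of $u/\Gamma$.

\subsection{A pointwise estimate}

Set $\Psi_I:=\sum_{i\notin I}\psi_i$ and $\Psi_J:=\sum_{i\notin J}\psi_i$. Given $M>0$, consider the sublinear functions
\begin{align*}
\Phi_I(x)&:=(1-2\theta)\Psi_I(x)+\frac\theta Md(x)+\alpha\,\kappa\cdot x,\\
\Phi_J(x)&:=(1-2\theta)\Psi_J(x)+\frac\theta Md(x)+\beta\,\kappa\cdot x.
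\end{align*}
The small multiple of $d$ will be used to absorb the errors $O(\eta D)$ in Proposition \ref{pro:vol}.

\begin{lemma}\label{lem:pointwise}
There are absolute constants $c_1,c_2$ such that, with $M:=n^{c_1}$, one has
$$
W\geq W_0:=\Phi_I(f)+\Phi_J(g)-\omega\max\{\Phi_I(\one_I),\Phi_J(\one_J)\}-n^{c_2}(\theta a_n+\eta D)\Gamma.
$$
\end{lemma}

\begin{proof}
Let $x,y\in C$ attain the minimum in $G(Pu)$. Then $x':=P^{-1}x$ and $y':=P^{-1}y$ lie in $\RR_+^N$, and $x'-y'\in u+\RR\one$. Put
$$
R:=\sum_{j\in J}x'_j+\sum_{j\in I}y'_j\geq0,\qquad q:=p-\one,\qquad\mu:=a_n+\eta D.
$$
By Proposition \ref{pro:vol}, $q=O(\mu)$, and $\mu\lesssim\varepsilon$. Using $\alpha+\beta=1$ and $\alpha k=\beta k'$, we find $\alpha\ell(x')+\beta\ell(y')=\Gamma+R$. Hence
$$
W=R+\alpha\,q\cdot x'+\beta\,q\cdot y'.
$$

The coordinates of $x'-y'$ are at least $-R$ on $I$ and at most $R$ on $J$. So there is an optimal point $v$ with $x'=v^++O(R)$ and $y'=v^-+O(R)$. Consequently,
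\begin{equation}\label{eq:xy}
x=v^++O(R+\mu\Gamma),\qquad y=v^-+O(R+\mu\Gamma),
\end{equation}
and Proposition \ref{pro:vol} gives
\begin{equation}\label{eq:R0}
W=R+\alpha\,\kappa\cdot v^++\beta\,\kappa\cdot v^-+O(\varepsilon R+\eta D\Gamma).
\end{equation}

We now bound $R$ from below in two ways. First, by \eqref{eq:psi}, we have $x_i\geq\psi_i(x)$ for $i\in J$ and $y_i\geq\psi_i(y)$ for $i\in I$. Summing these inequalities and using \eqref{eq:xy} and the Lipschitz bound in \eqref{eq:psi}, we obtain
\begin{equation}\label{eq:R1}
R\geq\Psi_I(v^+)+\Psi_J(v^-)-O(\eta R+\eta\mu\Gamma).
\end{equation}
Second, $d(x)\leq0$ and $d(y)\leq0$. By \eqref{eq:xy}, there is thus an absolute $c_1$ such that
\begin{equation}\label{eq:R2}
R\geq\frac1M\big(d(v^+)+d(v^-)\big)-\mu\Gamma.
\end{equation}

In \eqref{eq:R0} write $R=(1-2\theta)R+\theta R+\theta R$. Apply \eqref{eq:R1} to the first term and \eqref{eq:R2} to the second. Since $\eta=\theta^2$, the third term absorbs all errors $O(\eta R)$. This yields
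$$
W\geq\Phi_I(v^+)+\Phi_J(v^-)-O\big((\theta a_n+\eta D)\Gamma\big).
$$
Finally, by \eqref{eq:v} and sublinearity,
$$
\Phi_I(v^+)\geq\Phi_I(f)-(\omega-t)\Phi_I(\one_I)\qquad\text{and}\qquad\Phi_J(v^-)\geq\Phi_J(g)-t\,\Phi_J(\one_J).
$$
As $0\leq t\leq\omega$, the claim follows.
\end{proof}

\subsection{Taking expectations}

Put $a^*:=a_k+a_{k'}$ and $D^*:=D_k+D_{k'}$. By Lemma \ref{lem:mono}, $a_n\leq a^*$ and $D\lesssim D^*$. The following lemma is where the choice of the centroid as the center matters.

\begin{lemma}\label{lem:mean}
One has
$$
\EE W_0\geq a_n+\frac{a^*}{2n}+\frac{\theta D^*}{2M}-O(\theta a^*+\eta D^*).
$$
\end{lemma}

\begin{proof}
A fixed index lies outside $I$ with probability $\alpha$ and outside $J$ with probability $\beta$. Therefore, the quantities $B:=\EE\Psi_I(X_I)$ and $B':=\EE\Psi_J(X_J)$, computed for fixed $I$, satisfy
$$
\avg_IB=\alpha a_k,\qquad\avg_IB'=\beta a_{k'}.
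$$
As $\ell(\kappa)=0$, both $\kappa\cdot\one_I$ and $\kappa\cdot\one_J$ average to zero. By \eqref{eq:laws},
\begin{equation}\label{eq:first}
\EE\big[\Phi_I(f)+\Phi_J(g)\big]=(1-2\theta)a^*+\frac\theta M\Big(\frac{D_k}\alpha+\frac{D_{k'}}\beta\Big).
\end{equation}

To estimate the maximum in $W_0$, put, for fixed $I$,
$$
m:=\EE\big[X_I\cdot\nabla\Psi_I(X)\big],\qquad m':=\EE\big[X_J\cdot\nabla\Psi_J(X)\big].
$$
By \eqref{eq:Euler}, $m\leq B$ and $m'\leq B'$. By \eqref{eq:kappa} and \eqref{eq:Euler},
$$
\kappa\cdot\one_I=\sum_{i\in I}\EE\big[\psi_i(X)-X_I\cdot\nabla\psi_i(X)\big]-m=m'-m,
$$
and so $\kappa\cdot\one_J=m-m'$. It follows that both $B+\alpha\,\kappa\cdot\one_I$ and $B'+\beta\,\kappa\cdot\one_J$ are at most $B+B'-\alpha m-\beta m'$. Jensen's inequality gives $0\leq\Psi_I(\one_I)\leq B$ and $0\leq d(\one_I)\leq\EE d(X_I)$, and similarly for $J$. Hence
$$
\max\{\Phi_I(\one_I),\Phi_J(\one_J)\}\leq B+B'-\alpha m-\beta m'+\frac\theta M\big(\EE d(X_I)+\EE d(X_J)\big).
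$$
Given $i\notin I$, any other index lies in $I$ with probability $k/n$. By \eqref{eq:Euler}, we thus have $\avg_Im=\alpha\frac kna_n$, and likewise $\avg_Im'=\beta\frac{k'}na_n$. Since $\alpha^2k+\beta^2k'=\rho$ and $\EE\omega=1/\rho$, we obtain
\begin{equation}\label{eq:second}
\EE\big[\omega\max\{\Phi_I(\one_I),\Phi_J(\one_J)\}\big]\leq\frac{a_k}k+\frac{a_{k'}}{k'}-\frac{a_n}n+\frac\theta M\Big(\frac{D_k}{\alpha k}+\frac{D_{k'}}{\beta k'}\Big).
\end{equation}

Now subtract \eqref{eq:second} from \eqref{eq:first}. Since $k,k'\geq2$, the terms involving $D_k$ and $D_{k'}$ contribute at least $\theta D^*/(2M)$. Apart from $-2\theta a^*$, the remaining terms equal
$$
\Big(1-\frac1k\Big)a_k+\Big(1-\frac1{k'}\Big)a_{k'}+\frac{a_n}n
=a_n+\sum_{j=k,k'}\Big(1-\frac1j\Big)\Big(a_j-\frac jna_n\Big),
$$
where the sum has two terms even if $k=k'$, and we used $k+k'-1=n$. By Lemma \ref{lem:mono}, this is at least $a_n+a^*/(2n)$. The last term of $W_0$ has expectation $O(\theta a^*+\eta D^*)$, which finishes the proof.
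\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:main}]
The variable $W_0$ is a $1$-homogeneous function of $u$. Estimating its terms separately by \eqref{eq:d}, \eqref{eq:psid}, \eqref{eq:laws}, and Jensen's inequality, we see that $W_0=O(\varepsilon\Gamma)$ and $\EE|W_0|\lesssim D^*$. In particular, $|W_0|\leq\Gamma/(2n)$. Since $W_0/\Gamma$ is independent of $\Gamma$, it follows that $\EE[W_0^2e^{|W_0|}]\lesssim\varepsilon D^*$. Using $e^{-w}\leq1-w+w^2e^{|w|}$ and Lemmas \ref{lem:pointwise} and \ref{lem:mean}, we get
$$
\EE\,e^{-W}\leq1-a_n-\frac{a^*}{2n}-\frac{\theta D^*}{2M}+O(\theta a^*+\eta D^*).
$$
Recall that $\eta=\theta^2$, that $a^*\geq a_n$, and that $\delta=a_n+O(\eta D^*)$ by Proposition \ref{pro:vol}. If $A$ is large enough, all the errors are absorbed, and we obtain
$$
\EE\,e^{-W}\leq1-\Big(1+\frac1{3n}\Big)\delta\leq(1-\delta)\Big(1-\frac\delta{3n}\Big).
$$
Since $(1-\delta)\vol_n(S)=\vol_n(K)$, the claim follows from \eqref{eq:W}.
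\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $r(\lambda)$ be the left-hand side of \eqref{eq:A} divided by the right-hand side. The inclusion $-K\subset nK$ gives $r(\lambda)=1$ for $\lambda\leq\frac1N$ and for $\lambda\geq\frac nN$. Proposition \ref{pro:main}, applied after a reflection, gives $r(k/N)\leq1-\frac\delta{3n}$ for $2\leq k\leq n-1$.

On $[\frac kN,\frac{k+1}N]$ we have $b_n(\lambda)=\binom nk\lambda^k(1-\lambda)^{n-k}$. For $1\leq k\leq n-1$, Lemma \ref{lem:logconvex} therefore shows that $\log r$ is a convex function of $\log\frac\lambda{1-\lambda}$ on this interval. This proves \eqref{eq:A} and its improved version. It also shows that $r<1$ on $(\frac1N,\frac nN)$ if $\delta>0$. If $\delta=0$, then $K$ is a simplex and equality holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By symmetry, we may assume $\lambda\leq\frac1N+n^{-A-5}$. Let $\tau':=n^{-A}/(4n)$. If $s(K)>n-\tau'$, then Lemma \ref{lem:Sch} allows us to apply Theorem \ref{thm:A}. Otherwise
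$$
\lambda\leq\frac1N+\frac{\tau'}{N^2}\leq\frac1{N-\tau'}\leq\frac1{1+s(K)},
$$
so that $\lambda(x-K)\subset(1-\lambda)(K-x)$ for some $x\in K$. The left-hand side of \eqref{eq:AEFO} then equals $(1-\lambda)^n\vol_n(K)\leq b_n(\lambda)\vol_n(K)$.
\end{proof}

\section{The symmetric kernel}\label{s:inner}

We keep the normalization of Section \ref{s:close}. The proof of Theorem \ref{thm:B} rests on two facts about the $(n-1)$-simplex $F:=\{y\in\RR^n_+:\sum_jy_j=1\}$. Let $o'$ be its centroid and let $z$ be a uniform random point of its relative boundary. For $t>\frac1n$ we define
$$
\varrho_t(z):=\min\Big\{1,\frac{t-1/n}{\max_jz_j-1/n}\Big\}.
$$
This is the largest $\varrho\leq1$ for which all coordinates of $o'+\varrho(z-o')$ are at most $t$.

\begin{lemma}\label{lem:corr}
Let $\varphi\geq0$ be a continuous convex function on $F$ that is invariant under permutations of the coordinates and vanishes at $o'$. If $y$ is uniform on $F$, then
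$$
\EE\big[\varphi(y);\max_jy_j\leq t\big]\leq\EE\varrho_t(z)^n\cdot\EE\varphi(y).
$$
\end{lemma}

\begin{proof}
Write $y=o'+R(z-o')$, where $R$ is independent of $z$ and has density $(n-1)R^{n-2}$ on $[0,1]$. Put $\Lambda(z):=\EE_R\,\varphi(o'+R(z-o'))$. Given $z$, the event $R\leq\varrho_t(z)$ has probability $\varrho_t(z)^{n-1}$, and conditionally on it $R$ has the law of $\varrho_t(z)R$. As $\varphi$ is convex and $\varphi(o')=0$, we get
$$
\EE\big[\varphi(y);\max_jy_j\leq t\big]\leq\EE\big[\varrho_t(z)^n\Lambda(z)\big].
$$
Since $\EE\Lambda(z)=\EE\varphi(y)$, it remains to show that $\varrho_t^n$ and $\Lambda$ are negatively correlated.

The decreasing rearrangement of $z$ has the law of $\sum_{j=1}^{n-1}(U_j-U_{j-1})\one_{[j]}/j$. Here $U_0=0$, $U_{n-1}=1$, and $U_1\leq\dots\leq U_{n-2}$ are the order statistics of independent uniform variables on $[0,1]$. The sum of the $l$ largest coordinates is $\sum_j(U_j-U_{j-1})\min\{1,l/j\}$, which is non-decreasing in each of $U_1,\dots,U_{n-2}$. Convex permutation-invariant functions are monotone with respect to majorization. Hence $\Lambda(z)$ and $\max_jz_j$ are non-decreasing functions of the underlying independent variables, while $\varrho_t(z)^n$ is non-increasing. By the inequality of Harris \cite{Harris}, two such oppositely monotone functions are negatively correlated.
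\end{proof}

\begin{lemma}\label{lem:gap}
For $\varrho:=\varrho_{2/N}(z)$ one has $\EE\varrho^n\leq\big(1-\frac1{4n}\big)\EE\varrho^{n-1}$.
\end{lemma}

\begin{proof}
Let $Q:=\{y\in F:\max_jy_j\leq2/N\}$. If we weight the law of $z$ by $\varrho^{n-1}$, the point $y=o'+\varrho(z-o')$ is distributed according to the cone measure of $Q$ with respect to $o'$. Moreover, $1-\varrho=n\min_jy_j$. It thus suffices to show that the mean of $n\min_jy_j$ under the cone measure is at least $\frac1{4n}$.

In the coordinates $w=Ny/2$, the polytope $Q$ is the section of $[0,1]^n$ by $\sum_jw_j=N/2$. The facet $\{w_j=1\}$ is a central section of $[0,1]^{n-1}$, and the facet $\{w_j=0\}$ is a parallel section. By Brunn's theorem, the former has at least as large a volume as the latter. Their distances from $o'$ are in the ratio $(n-1):(n+1)$. Hence the facets $\{w_j=1\}$ together have cone measure at least $\frac{n-1}{2n}\geq\frac13$.

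Each of these facets has dimension $n-2$. The function $\min_jw_j$ is concave and non-negative on it, and equals $\frac12$ at its center. So its mean over the facet is at least $\frac1{2(n-1)}$. The mean of $n\min_jy_j$ is therefore at least
$$
n\cdot\frac2N\cdot\frac13\cdot\frac1{2(n-1)}\geq\frac1{3N}\geq\frac1{4n}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $o:=\one/N$ be the centroid of $S$, and let
$$
Z:=S\cap(2o-S)=\{x\in S:\max_jx_j\leq2/N\},
$$
so that $\vol_n(Z)=\sigma_n\vol_n(S)$. Since $Z$ is symmetric about $o$,
\begin{equation}\label{eq:Z}
\vol_n\big(K\cap(2o-K)\big)\geq\vol_n(Z)-2\vol_n(Z\setminus K).
\end{equation}

Let $y$ be uniform on the relative boundary of $S$. The point $o+r(y-o)$ with $0\leq r\leq1$ belongs to $K$ if and only if $r\leq(1+Nd(y))^{-1}$. It belongs to $Z$ if and only if $r\leq(N\max_jy_j-1)^{-1}$. As $0\leq d(y)\leq\varepsilon$ by \eqref{eq:d}, polar integration gives
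\begin{equation}\label{eq:delta}
\delta=\EE\big[1-(1+Nd(y))^{-n}\big]\geq(1-O(\varepsilon))\,nN\,\EE d(y).
\end{equation}
The segment $[o,y]$ can meet $Z\setminus K$ only if $\max_jy_j\leq t:=\frac2N+\varepsilon$. Hence
$$
\frac{\vol_n(Z\setminus K)}{\vol_n(S)}\leq nN\,\EE\big[d(y);\max_jy_j\leq t\big].
$$

Averaging $d$ over all permutations of the coordinates changes neither of these two expectations. By \eqref{eq:d}, the averaged function satisfies the assumptions of Lemma \ref{lem:corr} on each facet of $S$. Moreover, $\varrho_t\leq(1+O(\varepsilon))\varrho_{2/N}$. Lemmas \ref{lem:corr} and \ref{lem:gap} thus yield
$$
\EE\big[d(y);\max_jy_j\leq t\big]\leq(1+O(\varepsilon))\Big(1-\frac1{4n}\Big)\,\PP\big(\max_jy_j\leq2/N\big)\,\EE d(y).
$$
The cones with apex $o$ over the sets $Z\cap\{x_i=0\}$, together with their reflections in $o$, tile $Z$. So the last probability equals $\sigma_n/2$. Combining this with \eqref{eq:delta}, we obtain for $A$ large enough
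$$
2\vol_n(Z\setminus K)\leq\Big(1-\frac1{5n}\Big)\delta\,\sigma_n\vol_n(S).
$$
By \eqref{eq:Z} and $\vol_n(K)=(1-\delta)\vol_n(S)$, we conclude that
$$
\vol_n\big(K\cap(2o-K)\big)\geq\Big(1-\delta+\frac\delta{5n}\Big)\sigma_n\vol_n(S)\geq\Big(1+\frac\delta{5n}\Big)\sigma_n\vol_n(K).\qedhere
$$
\end{proof}

\end{document}
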